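\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\setenumerate[1]{label=(\roman*)}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}

\title{Strong Feller property of sticky reflected diffusions\\ with measurable coefficients}
\author{Claude}
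\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a De Giorgi--Nash theorem for sticky reflected diffusions on $E=[0,\infty)^n$. The H\"older estimate holds up to the faces of every codimension and is uniform in the stickiness parameters, although volume doubling and the Harnack inequality fail. As a consequence, sticky reflected distorted Brownian motion is strong Feller, with a strictly positive and locally H\"older continuous transition density, for every measurable density which is locally bounded above and away from zero. Measurable diffusion matrices and densities with zeros are also covered. For singular drifts we obtain weak existence and uniqueness from every starting point. The results apply to the dynamical wetting model with non-convex, discontinuous or hard-core pair potentials.
\end{abstract}

\section{Introduction}

Fattler, Grothaus and Vo{\ss}hall \cite{FGV16} used Dirichlet forms to solve the system
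\begin{equation}\label{sde}
dX^i_t=\1_{(0,\infty)}(X^i_t)\Big(\sqrt2\,dW^i_t+\partial_i\ln\varrho(X_t)\,dt\Big)+\frac1{\beta_i}\1_{\{0\}}(X^i_t)\,dt,\qquad i\in I:=\{1,\dots,n\},
\end{equation}
in $E:=[0,\infty)^n$ for quasi every starting point. Here $W$ is a standard Brownian motion, $\varrho$ is a density, and the constants $\beta_i>0$, all equal in \cite{FGV16}, measure the stickiness of the boundary. Solutions are understood in the weak sense, as no strong solution exists even for $n=1$ and $\varrho=1$, see \cite{EP14}. The process is reversible with respect to $\varrho m$, where $m=\prod_i(dx_i+\beta_i\delta_0)$ charges all $2^n$ faces of $E$.

Grothaus and Vo{\ss}hall \cite{GV18} removed the exceptional set by proving the strong Feller property. They perform a Girsanov transformation of $n$ independent sticky Brownian motions. To this end they assume that $\varrho$ is bounded, strictly positive and $C^1$, that $\sqrt\varrho$ lies in $H^{1,2}$ on each face, and that the Girsanov density satisfies a locally uniform tail condition. They also point out that the usual route through regularity theory, as in \cite{AKR03}, was unavailable, because no such theory existed for the measure $m$.

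As far as we know, \cite{GV18} is still the best result of this kind on the orthant. For bounded domains with $C^2$ boundary, $L^p$-strong Feller properties are proved in \cite{GV17} for continuous, weakly differentiable densities. Products of such domains are studied in \cite{Vos15}, again with Girsanov transformations, and singular interactions are treated there for quasi every starting point. On the analytic side, \cite{Nit11} covers measurable coefficients and Wentzell conditions on Lipschitz domains, but without diffusion along the boundary. Boundary diffusion belongs to the theory of Venttsel problems, see \cite{AN00,ANPS21} for smooth domains and \cite{CLN20} for planar domains with corners. These analytic works involve a measure on a boundary of codimension one. In \eqref{sde}, faces of every codimension carry mass, and each face of positive dimension carries its own diffusion.

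The purpose of this paper is to provide the missing regularity theory, for coefficients which are merely measurable. The general results for local Dirichlet spaces \cite{Stu96} do not apply, since $m$ is not even locally doubling: for $n=1$ the balls with center $r$ and radii $r$ and $2r$ have masses $2r$ and $3r+\beta_1$. In fact the scale invariant Harnack inequality is false (Example~\ref{exharnack}). Magnifying a box of size $r$ turns $\beta_i$ into $\beta_i/r$, so we need estimates which are uniform in the weights of the faces. The Sobolev inequality for the normalized measure $m$ on a box is not uniform in this sense.

We use the level set method of De Giorgi \cite{DG57} and logarithmic test functions, which go back to Nash \cite{Nas58} and Moser \cite{Mos64}. The new ingredient is the way the iteration is run. Suppose that a level set has normalized measure $s$. Faces of weight much smaller than $s$ are negligible. On faces of weight much larger than $s$, the Euclidean Sobolev inequality of the face gives the usual gain. This leaves those dyadic values of $s$ which are comparable to one of the weights. Their position depends on the $\beta_i$, but their number is bounded. Each of them can be passed at a fixed cost by the Poincar\'e inequality, which is uniform.

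The motivation for \eqref{sde} is the wetting model with $\delta$-pinning and repulsion \cite[Sect.~15.2]{Fun05}. For a finite set $G\subset\mathbb Z^d$, identified with $I$, and an even potential $V$, its density is
\begin{equation}\label{wetting}
\varrho(x)=\exp\Big(-\sum_{\{i,j\}}V(x_i-x_j)\Big),\qquad x_j:=0\ \text{ for }j\notin G,
\end{equation}
where the sum extends over the nearest neighbor bonds meeting $G$. In \cite{GV18} the potential is $C^2$ with $0<c_-\le V''\le c_+$. We obtain a conservative strong Feller diffusion as soon as $V$ is measurable, locally bounded and at least $-c(1+s^2)$.

Section~\ref{secmain} contains the assumptions and the main results. The regularity theorem is proved in Section~\ref{secreg}. In Section~\ref{secfeller} we derive from it the transition density and the process, and we identify the latter as the solution of \eqref{sde}. Section~\ref{secappl} deals with the wetting model.

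\section{Main results}\label{secmain}

Topological notions refer to the relative topology of $E$. For $B\subset I$ let $E_+(B)$ be the set of $x\in E$ with $x_i>0$ exactly for $i\in B$. Let $\lambda_B$ be the $|B|$-dimensional Lebesgue measure on this face, with $\lambda_\emptyset=\delta_0$. For $\beta\in(0,\infty)^n$ put
\[
m:=\prod_{i\in I}(dx_i+\beta_i\delta_0)=\sum_{B\subset I}\Big(\prod_{i\notin B}\beta_i\Big)\lambda_B,
\qquad Df:=\big(\1_{\{x_i>0\}}\partial_if\big)_{i\in I}.
\]
Boxes and cylinders are the sets
\[
K_r(x):=\{y\in E:|y-x|_\infty<r\},\qquad Q_r(t,x):=(t-r^2,t]\times K_r(x).
\]
For a box $K$ let $H(K)$ be the completion of $C^1(\overline K)$ in the norm $(\int_K(f^2+|Df|^2)\,dm)^{1/2}$. On each face, convergence in this norm is convergence in the usual space $H^{1,2}$. Hence $H(K)\subset L^2(K;m)$, and $Df$ is the weak gradient of $f$ along the faces. The product rule with $C^1(\overline K)$-functions and the chain rule for $C^1$-functions with bounded derivative follow by approximation. Lipschitz functions belong to $H(K)$ by mollification and weak compactness.

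\begin{condition}\label{condA}
$U\subset E$ is open and non-empty. The function $\varrho$ and the symmetric $n\times n$ matrix function $a$ are Borel measurable on $U$. For every compact subset of $U$ there is $\Lambda\ge1$ such that on this subset
\begin{equation}\label{ell}
\Lambda^{-1}\le\varrho\le\Lambda,\qquad \Lambda^{-1}|\xi|^2\le\langle a\xi,\xi\rangle\le\Lambda|\xi|^2\quad\text{for all }\xi\in\RR^n.
\end{equation}
\end{condition}

In particular, the values of $\varrho$ and $a$ on different faces need not match. Set $\mu:=\varrho m$, $\Gamma(f,h):=\langle aDf,Dh\rangle$, $\Gamma(f):=\Gamma(f,f)$ and
\[
\cE(f,h):=\int_U\Gamma(f,h)\,d\mu,\qquad f,h\in C^1_c(U).
\]
This form is closable on $L^2(U;\mu)$, by \eqref{ell} and the closedness of the gradient on each face. By the chain rule and the locality of $D$, its closure $(\cE,\cF)$ is a regular, strongly local Dirichlet form. We write $(T_t)_{t\ge0}$ for its semigroup. For $U=E$, $a=\mathrm{Id}$ and equal $\beta_i$ it is the form considered in \cite{FGV16,GV18}.

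The next condition serves only to exclude explosion.

\begin{condition}\label{condB}
There is $c>0$ such that $a\le c\,\mathrm{Id}$ and $\mu(\{x\in U:|x|\le r\})\le e^{cr^2}$ for $r\ge1$. Moreover, either $U=E$, or $U=\{\phi>0\}$ and $\varrho\le c\phi^2$ for a continuous $\phi:E\to[0,\infty)$ which belongs to $H(K)$ for every box $K$.
\end{condition}

\begin{theorem}\label{thm1}
Assume Condition~\ref{condA}.
\begin{enumerate}
\item There is a diffusion process $\mathbb M=((X_t)_{t\ge0},(\PP_x)_{x\in U})$ on $U$, without killing inside $U$, whose Dirichlet form is $(\cE,\cF)$. For all $t>0$ and all $x\in U$ it has a transition density $p_t(x,\cdot)$ with respect to $\mu$. The function $p_t(x,y)$ is symmetric in $x,y$ and locally H\"older continuous on $(0,\infty)\times U\times U$.
\item For every $q\in[1,\infty]$ and $f\in L^q(U;\mu)$, the function $p_tf(x):=\int p_t(x,y)f(y)\,\mu(dy)$ is locally H\"older continuous on $(0,\infty)\times U$. In particular, $p_t(\mathcal B_b(U))\subset C_b(U)$.
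\item If $U$ is connected, then $p_t(x,y)>0$ for all $t>0$ and $x,y\in U$.
\item If Condition~\ref{condB} holds, then $\mathbb M$ is conservative.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
Assume Conditions~\ref{condA} and~\ref{condB}, and let $x\in U$ be arbitrary.
\begin{enumerate}
\item Let $U$ be connected and $\mu(U)<\infty$, and put $\bar\mu:=\mu/\mu(U)$. Then the law of $X_t$ under $\PP_x$ converges to $\bar\mu$ in total variation. For every $F\in L^1(U;\mu)$ we have $\frac1t\int_1^tF(X_s)\,ds\to\int F\,d\bar\mu$ $\PP_x$-a.s.
\item Let $a=\mathrm{Id}$ and $\varrho\in H(K)$ for every box with $\overline K\subset U$. Fix a Borel version $b$ of $D\varrho/\varrho$ with $b_i=0$ on $\{x_i=0\}$. Assume that $|b|\in L^q_{\rm loc}(U;m)$ for some $q\ge2$ with $q>n/2$. Then $X$ is, under $\PP_x$, a weak solution of \eqref{sde}, where $\1_{\{x_i>0\}}\partial_i\ln\varrho$ is read as $b_i$.
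\item If $q>n$ in (ii), then
\begin{equation}\label{finen}
\int_0^t|b(X_s)|^2\,ds<\infty\quad\text{a.s. for all }t>0,
\end{equation}
and every $U$-valued weak solution which starts in $x$ and satisfies \eqref{finen} has law $\PP_x$.
\end{enumerate}
\end{theorem}

Both theorems rest on a local estimate for the associated parabolic equation.

\begin{definition}
Let \eqref{ell} hold on a box $K$. A \emph{weak solution} on $[t_0,t_1]\times K$ is a function $u\in C([t_0,t_1];L^2(K;m))\cap L^2((t_0,t_1);H(K))$ such that
\[
\int_K(u(t)-u(s))\varphi\,d\mu=-\int_s^t\!\int_K\Gamma(u(\tau),\varphi)\,d\mu\,d\tau
\qquad\text{for }t_0\le s\le t\le t_1,\ \varphi\in C^1_c(K).
\]
\end{definition}

Test functions need not vanish on $K\cap\{x_i=0\}$, so the definition includes the sticky boundary conditions.

\begin{theorem}\label{thm3}
There are $\alpha\in(0,1)$ and $C<\infty$, depending only on $n$ and $\Lambda$ and not on $\beta$, with the following property. Let $x\in E$ and $r>0$, let \eqref{ell} hold on $K_r(x)$, and let $u$ be a bounded weak solution on $[t-r^2,t]\times K_r(x)$. Then $u$ has a continuous version on $Q_r(t,x)$, and for $(s,y),(s',y')\in Q_{r/2}(t,x)$
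\begin{align}
|u(s,y)-u(s',y')|&\le C\Big(\frac{|y-y'|+|s-s'|^{1/2}}{r}\Big)^{\alpha}\sup_{Q_r(t,x)}|u|,\label{holder}\\
|u(s,y)|&\le Cr^{-n-2}\iint_{Q_r(t,x)}|u|\,d\mu\,d\tau.\label{mean}
\end{align}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item A density satisfying \cite[Condition~2.2]{GV18} is continuous, strictly positive and bounded. These three properties alone imply our two conditions with $U=E$ and $a=\mathrm{Id}$. Thus Theorem~\ref{thm1} contains \cite[Theorem~2.3]{GV18}. It shows that the differentiability, the Sobolev condition and the condition on the Girsanov density can all be dropped, and that continuity is not needed either.
\item For a strictly positive $C^1$ density, $b$ is locally bounded and \eqref{finen} holds for every solution. So uniqueness in law does not require the exponential moment assumed in \cite[Remark~4.8]{GV18}.
\item Densities with zeros are admitted in \cite[Remark~2.6]{GV18} under conditions on a capacity and on the Girsanov density. Here it suffices, besides the growth bound, that $\sqrt\varrho$ is continuous and lies in every $H(K)$. The state space is then $U=\{\varrho>0\}$.
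\item In Theorem~\ref{thm2}(i) the integral may start at $0$ whenever $\int_0^1|F(X_s)|\,ds<\infty$ a.s. By \eqref{krylov} below this holds if also $F\in L^q_{\rm loc}(U;m)$ with $q\ge1$ and $q>n/2$.
\end{enumerate}
\end{remark}

\section{H\"older regularity of weak solutions}\label{secreg}

In this section $C,C_1,C_2$ denote constants which depend only on $n$ and $\Lambda$. The value of $C$ may change from line to line.

\subsection{Admissible boxes and an energy inequality}

We call $(z,r)\in E\times(0,\infty)$ \emph{admissible} if for each $i$ either $z_i=0$ or $z_i\ge3r$. For $0<\sigma\le3r$ the box $K_\sigma(z)$ is then a product of intervals $[0,\sigma)$ of mass $\sigma+\beta_i$ and intervals $(z_i-\sigma,z_i+\sigma)$ of mass $2\sigma$. These boxes all meet the same faces, and
\begin{equation}\label{doub}
m(K_r(z))\ge3^{-n}m(K_{3r}(z)).
\end{equation}

\begin{lemma}\label{lembox}
For $y\in E$ and $R>0$ there is an admissible pair $(z,\ell)$ with $4^{-n-1}R\le\ell\le R/4$, $K_\ell(y)\subset K_{2\ell}(z)$ and $K_{3\ell}(z)\subset K_R(y)$.
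\end{lemma}

\begin{proof}
The $n+1$ intervals $[\ell,3\ell)$ with $\ell=4^{-j}R$, $1\le j\le n+1$, are disjoint. Choose one which contains no coordinate of $y$. Put $z_i:=0$ if $y_i<\ell$ and $z_i:=y_i$ otherwise. Then $(z,\ell)$ is admissible, and $|z-y|_\infty<\ell$ gives both inclusions.
\end{proof}

\begin{lemma}\label{lemineq}
Let $(z,1)$ be admissible, $\sigma\in[2,3]$, $K:=K_\sigma(z)$, $f\in H(K)$ and $\gamma:=2/(n+2)$.
\begin{enumerate}
\item If $m(K\cap\{f=0\})\ge\theta\,m(K)$ with $\theta\in(0,1]$, then $\int_Kf^2\,dm\le72\,\theta^{-1}\int_K|Df|^2\,dm$.
\item For every face $E_+(B)$ meeting $K$,
\[
\int_K|f|^{2+2\gamma}\,d\lambda_B\le C\int_K(f^2+|Df|^2)\,d\lambda_B\,\Big(\int_Kf^2\,d\lambda_B\Big)^\gamma.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $J$ be the $i$-th factor of $K$ and $e$ its left endpoint. The length of $J$ is at most $6$, and an atom in $J$ can only sit at $e$. Hence for $h\in C^1(\overline J)$
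\[
\int_J(h-h(e))^2\,(dx+\beta_i\delta_0)=\int_J(h-h(e))^2\,dx\le36\int_J(h')^2\,dx.
\]
The left side does not increase if $h(e)$ is replaced by the mean of $h$. Under a product probability measure, the variance is at most the sum of the expected variances in the single coordinates. Therefore $\int_K(f-\bar f)^2\,dm\le36\int_K|Df|^2\,dm$, where $\bar f$ is the $m$-mean of $f$ on $K$. This holds for $f\in C^1(\overline K)$ and by density on $H(K)$. Integrating only over $\{f=0\}$ gives $\theta\bar f^2m(K)\le\int_K(f-\bar f)^2\,dm$, and (i) follows.

(ii) The case $B=\emptyset$ is trivial. Otherwise $K\cap E_+(B)$ is a Euclidean box of dimension at most $n$ with side lengths in $[2,6]$. On it $H^{1,2}$ embeds into $L^{2/(1-\gamma)}=L^{2+4/n}$ with a constant depending only on $n$. Now use H\"older's inequality $\int|f|^{2+2\gamma}\le\|f\|^2_{2/(1-\gamma)}\|f\|_2^{2\gamma}$.
\end{proof}

For $s>0$ define
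\[
g(s):=\int_{s\wedge1}^1\frac{(1-\tau)^2}{\tau}\,d\tau.
\]
This is a non-increasing $C^2$-function with $g=0$ on $[1,\infty)$ and $g(0+)=\infty$. On $(0,1)$ we have $g''(s)=(1-s^2)/s^2$. Consequently
\begin{equation}\label{gprop}
g''\ge(g')^2,\qquad g(s)\le g(2s)+1,\qquad g(1-h)\ge h^3/3\quad\text{for }0<h<1.
\end{equation}

\begin{lemma}\label{lemenergy}
Let $w\ge0$ be a weak solution on $[t_0,t_1]\times K$. Let $k>0$, $\eps\in(0,\frac12]$ and
\begin{equation}\label{defv}
v:=g\big(\eps+(1-\eps)w/k\big).
\end{equation}
Then $0\le v\le g(\eps)\1_{\{w<k\}}$, and $v\ge g(2\eps)$ on $\{w<\eps k\}$. Let $\eta\in C^1([t_0,t_1]\times K)$ vanish for $x$ outside a compact subset of $K$. Then for $t_0\le s\le t\le t_1$
\begin{equation}\label{energy}
\int_Kv\eta^2\,d\mu\,\Big|_s^t+\frac12\int_s^t\!\int_K\eta^2\Gamma(v)\,d\mu\,d\tau
\le\int_s^t\!\int_{\{w<k\}}\big(2\Gamma(\eta)+g(\eps)|\partial_\tau\eta^2|\big)\,d\mu\,d\tau.
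\end{equation}
\end{lemma}

\begin{proof}
The pointwise bounds follow from the monotonicity of $g$. Write $v=\Phi(w)$. The derivatives $\Phi',\Phi''$ are bounded and continuous on $[0,\infty)$ and vanish on $[k,\infty)$, and $\Phi''\ge(\Phi')^2$.

The Steklov averages $w_h(\tau):=h^{-1}\int_\tau^{\tau+h}w$ satisfy $\int\partial_\tau w_h\,\varphi\,d\mu=-\int\Gamma(w_h,\varphi)\,d\mu$ for all $\varphi$ in the closure of $C_c^1(K)$ in $H(K)$. Insert $\varphi=\Phi'(w_h)\eta^2$ and integrate over $[s,t]$ with $t<t_1$. As $h\downarrow0$ we have $w_h\to w$ in $C([s,t];L^2)$ and in $L^2((s,t);H(K))$, so
\[
\int_Kv\eta^2\,d\mu\,\Big|_s^t=\int_s^t\!\int_K\big(-\eta^2\Phi''(w)\Gamma(w)-2\eta\Gamma(v,\eta)+v\,\partial_\tau\eta^2\big)\,d\mu\,d\tau.
\]
By continuity this also holds for $t=t_1$. It remains to note that $\Phi''(w)\Gamma(w)\ge\Gamma(v)$ and $2|\eta\Gamma(v,\eta)|\le\frac12\eta^2\Gamma(v)+2\Gamma(\eta)\1_{\{w<k\}}$.
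\end{proof}

\subsection{A growth estimate which is uniform in the stickiness}

\begin{proposition}\label{propgrowth}
For $\theta\in(0,1]$ there is $\kappa=\kappa(n,\Lambda,\theta)\in(0,1)$ with the following property. Let $(z,r)$ be admissible, let \eqref{ell} hold on $K_{3r}(z)$, and let $w\ge0$ be a weak solution on $[t_0,t_0+2r^2]\times K_{3r}(z)$ such that
\[
m\big(K_r(z)\cap\{w(t_0)\ge1\}\big)\ge\theta\,m(K_r(z)).
\]
Then $w\ge\kappa$ holds $dt\otimes m$-a.e. on $(t_0+r^2,t_0+2r^2)\times K_{2r}(z)$.
\end{proposition}

\begin{proof}
The map $(t,x)\mapsto((t-t_0)/r^2,x/r)$ transforms weak solutions for $\beta$ into weak solutions for $\beta/r$, with the same $\Lambda$. Since $\beta$ is arbitrary, we may assume $t_0=0$ and $r=1$. Write $K_\sigma:=K_\sigma(z)$. On $K_3$ consider the probability measure
\[
\nu:=\frac{m}{m(K_3)}=\sum_B\omega_B\lambda_B,
\]
where $B$ runs over the at most $2^n$ faces meeting $K_3$. We have no lower bound for the weights $\omega_B>0$. For $k>0$ and $\sigma\in[2,3]$ put
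\[
Z_\sigma:=(3-\sigma,2)\times K_\sigma,\qquad M(k,\sigma):=(dt\otimes\nu)\big(Z_\sigma\cap\{w<k\}\big)\le2.
\]
The function $M$ is non-decreasing in both variables, and we have to show $M(\kappa,2)=0$.

\emph{Step 1: positivity on every time slice.} Apply \eqref{energy} with $k=1$, $\eps<\frac12$, $s=0$ and a time independent $\eta\in C_c^1(K_2)$ such that $0\le\eta\le1$, $\eta=1$ on $K_1$ and $|\nabla\eta|\le C$. Divide by $m(K_3)$ and use $g(\eps)\le g(2\eps)+1$. For all $t\in[0,2]$ this gives
\[
\int_{\{w(t)<\eps\}}\eta^2\varrho\,d\nu\le\int_{\{w(0)<1\}}\eta^2\varrho\,d\nu+\frac C{g(2\eps)}.
\]
Passing to complements and using \eqref{doub}, we obtain
\[
\Lambda\,\nu\big(K_2\cap\{w(t)\ge\eps\}\big)\ge\Lambda^{-1}3^{-n}\theta-C/g(2\eps).
\]
As $g(0+)=\infty$, there are $k_0,\theta_1\in(0,1)$, depending only on $n,\Lambda,\theta$, with
\begin{equation}\label{slice}
\nu\big(K_2\cap\{w(t)\ge k_0\}\big)\ge\theta_1\qquad\text{for all }t\in[0,2].
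\end{equation}

\emph{Step 2: two ways to reduce $M$.} Let $0<k\le k_0$ and $2\le\sigma-\delta<\sigma\le3$, and let $v$ be given by \eqref{defv}. Choose a cutoff $0\le\eta\le1$ which equals $1$ on $Z_{\sigma-\delta}$, vanishes at time $3-\sigma$, has compact spatial support in $K_\sigma$ and satisfies $|\nabla\eta|+|\partial_t\eta|\le C/\delta$. Then \eqref{energy} yields
\begin{equation}\label{cacc}
\sup_{3-\sigma+\delta\le t\le2}\int_{K_{\sigma-\delta}}v(t)\,d\nu+\iint_{Z_{\sigma-\delta}}|Dv|^2\,d\nu\,dt\le C\delta^{-2}(1+g(\eps))M(k,\sigma).
\end{equation}

By \eqref{slice}, Lemma~\ref{lemineq}(i) applies to $v(t)$ on $K_{\sigma-\delta}$ with the constant $\theta_1$, for almost every $t$. Therefore
\[
g(2\eps)^2M(\eps k,\sigma-\delta)\le\iint_{Z_{\sigma-\delta}}v^2\,d\nu\,dt\le C\theta_1^{-1}\delta^{-2}(1+g(\eps))M(k,\sigma).
\]
By \eqref{gprop}, $(1+g(\eps))/g(2\eps)^2\to0$ as $\eps\downarrow0$. So there is $\eps(\delta)\in(0,\frac12)$, depending only on $\delta,n,\Lambda,\theta$, such that
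\begin{equation}\label{stepP}
M(\eps(\delta)k,\sigma-\delta)\le\tfrac12M(k,\sigma).
\end{equation}

Next take $\eps=\frac12$ and $\delta<1$. By \eqref{gprop} we have $v^2\le v\le1$, and $v\ge\delta^3/24$ on $\{w<(1-\delta)k\}$. Keep only the face $B$ on the left side of \eqref{cacc} and apply Lemma~\ref{lemineq}(ii) on the time slices. This gives
\[
\iint_{Z_{\sigma-\delta}}v^{2+2\gamma}\,d\lambda_B\,dt\le C\Big(\frac{M(k,\sigma)}{\delta^2\omega_B}\Big)^{1+\gamma}.
\]
By Chebyshev's inequality and $8(1+\gamma)\le16$, the contribution of this face to $M((1-\delta)k,\sigma-\delta)$ is at most $C\delta^{-16}M(k,\sigma)^{1+\gamma}\omega_B^{-\gamma}$. The contribution is also at most the total mass of the face in $Z_3$, which is bounded by $2\cdot6^n\omega_B$. Hence
\begin{equation}\label{stepS}
M((1-\delta)k,\sigma-\delta)\le C_1\delta^{-16}\sum_B\min\big\{\omega_B,\ M(k,\sigma)^{1+\gamma}\omega_B^{-\gamma}\big\}.
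\end{equation}

\emph{Step 3: counting the critical values.} For $j\ge0$ put
\[
s_j:=2^{1-j},\qquad d_j:=\max_B\min\Big\{\frac{\omega_B}{s_j},\frac{s_j}{\omega_B}\Big\}\in(0,1],\qquad\delta_j:=(2C_2d_j^\gamma)^{1/16},
\]
where $C_2:=2^nC_1$. If $M(k,\sigma)\le s_j$, then each minimum in \eqref{stepS} is at most $d_j^\gamma s_j$. Thus, provided $k\le k_0$, $\delta_j<1$ and $\sigma-\delta_j\ge2$,
\begin{equation}\label{halve}
M(k,\sigma)\le s_j\quad\Longrightarrow\quad M((1-\delta_j)k,\sigma-\delta_j)\le C_2\delta_j^{-16}d_j^\gamma s_j=s_{j+1}.
\end{equation}
For any $\omega,q>0$, comparison with two geometric series gives
\[
\sum_{j\ge0}\min\{\omega/s_j,\,s_j/\omega\}^q\le\frac2{1-2^{-q}}.
\]
We take $q=\gamma/32$ and sum over the faces. It follows that
\[
\sum_{j\ge0}\delta_j^{1/2}\le S
\]
for a constant $S=S(n,\Lambda)\ge1$ which does not depend on the weights. Put $\delta_*:=(2S)^{-2}$ and call $j$ \emph{critical} if $\delta_j>\delta_*$. There are at most $S/\delta_*^{1/2}=2S^2$ critical indices, and
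\begin{equation}\label{budget}
\sum_{j\text{ critical}}\delta_*\le\frac12,\qquad\sum_{j\text{ not critical}}\delta_j\le\delta_*^{1/2}S=\frac12.
\end{equation}

\emph{Step 4: the iteration.} Start from $k_0$ and $\sigma_0:=3$, and define
\[
(k_{j+1},\sigma_{j+1}):=
\begin{cases}
(\eps(\delta_*)k_j,\ \sigma_j-\delta_*)&\text{if $j$ is critical},\\
((1-\delta_j)k_j,\ \sigma_j-\delta_j)&\text{otherwise}.
\end{cases}
\]
By \eqref{budget} and $\prod(1-\delta_j)\ge1-\sum\delta_j$, we have for all $j$
\[
\sigma_j\ge2,\qquad k_0\ge k_j\ge\kappa:=\tfrac12k_0\,\eps(\delta_*)^{2S^2}.
\]
We know that $M(k_0,\sigma_0)\le s_0$. Using \eqref{stepP} at critical indices and \eqref{halve} at the others, we get $M(k_j,\sigma_j)\le s_j$ for all $j$. Hence $M(\kappa,2)\le s_j\to0$.
\end{proof}

\subsection{H\"older continuity and local bounds}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Write $\osc$ for the essential oscillation with respect to $dt\otimes m$. Let $Q_R(s,y)\subset Q_r(t,x)$ and $\kappa:=\kappa(n,\Lambda,\frac12)$. We claim that
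\begin{equation}\label{oscdecay}
\osc_{Q_{4^{-n-1}R}(s,y)}u\le\Big(1-\frac\kappa2\Big)\osc_{Q_R(s,y)}u.
\end{equation}
After an affine change of $u$, we may assume that its essential infimum and supremum on $Q_R(s,y)$ are $0$ and $2$. By continuity in $L^2$ these bounds hold on every time slice. Take $(z,\ell)$ from Lemma~\ref{lembox}. At time $s-2\ell^2$, one of the non-negative solutions $u$ and $2-u$ is at least $1$ on a subset of $K_\ell(z)$ of measure at least $m(K_\ell(z))/2$. By Proposition~\ref{propgrowth}, this solution is at least $\kappa$ a.e. on $Q_\ell(s,y)$, which proves \eqref{oscdecay}. By iteration there is $\alpha=\alpha(n,\Lambda)\in(0,1)$ with
\begin{equation}\label{osc}
\osc_{Q_{hR}(s,y)}u\le Ch^\alpha\osc_{Q_R(s,y)}u,\qquad0<h\le1.
\end{equation}

Let $\tilde u(s,y)$ be the limit, as $R\downarrow0$, of the essential supremum of $u$ over $Q_R(s,y)$. Consider two distinct points with $s'\le s$ and put $d:=\max\{|y-y'|_\infty,(s-s')^{1/2}\}$. All small cylinders at either point lie in $Q_{2d}(s,y)$. Hence $|\tilde u(s,y)-\tilde u(s',y')|\le\osc_{Q_{2d}(s,y)}u$ whenever this cylinder lies in $Q_r(t,x)$. Together with \eqref{osc} this shows that $\tilde u$ is continuous. It also gives \eqref{holder} if $d\le r/4$, and for $d>r/4$ that estimate is trivial. On each cylinder $Q$ we have $|u-\tilde u|\le\osc_Qu$ a.e. Covering by countably many cylinders of small oscillation gives $u=\tilde u$ a.e. From now on we write $u$ for $\tilde u$.

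We derive \eqref{mean} by a standard absorption argument. Let
\[
N:=\sup\big\{R^{n+2}|u(s,y)|:Q_R(s,y)\subset Q_r(t,x)\big\}<\infty,\qquad A:=\iint_{Q_r(t,x)}|u|\,d\mu\,d\tau.
\]
Fix $Q_R(s,y)\subset Q_r(t,x)$. The cylinder of radius $R/2$ at any point of $Q_{R/2}(s,y)$ lies in $Q_R(s,y)$. So $|u|\le N(2/R)^{n+2}$ on $Q_{R/2}(s,y)$. For $h\le\frac12$ compare $u(s,y)$ with the mean of $u$ over $Q_{hR}(s,y)$, a set of $dt\otimes\mu$-measure at least $\Lambda^{-1}(hR)^{n+2}$. By \eqref{osc},
\[
R^{n+2}|u(s,y)|\le Ch^\alpha N+\Lambda h^{-n-2}A.
\]
Choose $h$ with $Ch^\alpha\le\frac12$ and take the supremum. This gives $N\le CA$, and \eqref{mean} is the case $R=r/2$.
\end{proof}

We close this section with two examples which limit possible improvements. Put
\[
L_0f:=\sum_{i\in I}\Big(\1_{\{x_i>0\}}\partial_i^2f+\frac1{\beta_i}\1_{\{x_i=0\}}\partial_if\Big).
\]
Integration by parts in each coordinate gives
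\begin{equation}\label{ibp}
\int_E\langle Df,Dh\rangle\,dm=-\int_EL_0f\,h\,dm,\qquad f\in C^2(E),\ h\in C_c^1(E).
\end{equation}

\begin{example}\label{exharnack}
Let $n=2$, $\varrho=1$, $a=\mathrm{Id}$, $z=(1,0)$ and $r<1$. The function
\[
u(x):=x_2+\frac{r^2-(x_1-1)^2+x_2^2}{2\beta_2}
\]
satisfies $u>0$ and $L_0u=0$ on $K_r(z)$, so it is a stationary weak solution there. However, $u(1,r/4)/u(z)\ge\beta_2/(2r)$. Thus, even for fixed $\beta$, no Harnack inequality on $K_{r/2}(z)$ holds with a constant independent of $r$.
\end{example}

\begin{example}
For $n\ge3$ the lower bound on $a$ cannot be replaced by the requirement that $a^{-1}\in L^q_{\rm loc}$ for all $q<\infty$. This is an interior effect of a known type, compare \cite{Zho08}. Let $U=E$, $\varrho=1$, $z=(1,\dots,1)$ and $s:=-\ln|x-z|$. Where $2<s<\infty$, let $a$ have the eigenvalue $1$ in the direction $x-z$ and the eigenvalue
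\[
\frac{2s^{-3}+(n-2)s^{-2}}{(n-1)(1+s^{-1})}
\]
on the orthogonal complement. Let $a=\mathrm{Id}$ elsewhere. Then $a$ is bounded, $a^{-1}\in L^q_{\rm loc}$ for all $q<\infty$, and the form is closable.

A computation in polar coordinates shows that $u:=(1+s^{-1})(x_1-1)/|x-z|$ solves $\operatorname{div}(a\nabla u)=0$ in a punctured ball around $z$. Since $|\nabla u|\le C/|x-z|$ and $n\ge3$, it is an $H^{1,2}$-solution in the full ball. Let $\chi$ be a smooth cutoff supported in this ball with $\chi=1$ near $z$. Then $f:=\chi u$ lies in the domain of the generator $L$, and $f-Lf$ is bounded. But $f=\int_0^\infty e^{-t}T_t(f-Lf)\,dt$ has no continuous version. So there is no associated strong Feller transition function.
\end{example}

\section{Construction of the strong Feller diffusion}\label{secfeller}

Throughout this section we assume Condition~\ref{condA} and write $L^q=L^q(U;\mu)$. The strategy of passing from regularity to a process with arbitrary starting point is that of \cite{AKR03}.

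\begin{proposition}\label{propkernel}
There is a symmetric, locally H\"older continuous function $p_t(x,y)\ge0$ on $(0,\infty)\times U\times U$ which satisfies the Chapman--Kolmogorov equations and $p_t1\le1$ everywhere, and $p_tf=T_tf$ a.e. for $f\in L^2$. Assertion (ii) of Theorem~\ref{thm1} holds. For every $x\in U$ there is $C_x<\infty$ with
\begin{equation}\label{ultra}
\sup_{y\in U}p_t(x,y)\le C_x(t\wedge1)^{-n/2}\qquad\text{for all }t>0.
\end{equation}
If $f\in C_c(U)$ is constant near a compact set $F\subset U$, then $p_tf\to f$ uniformly on $F$ as $t\downarrow0$.
\end{proposition}

\begin{proof}
Let $f\in L^1\cap L^\infty$. By the spectral theorem, $t\mapsto T_tf$ belongs to $C([0,T];L^2)\cap L^2((0,T);\cF)$ for every $T>0$. It is a bounded weak solution on $[0,T]\times K$ for each box with $\overline K\subset U$. By Theorem~\ref{thm3} it has a continuous version $P_tf(x)$ on $(0,\infty)\times U$. By continuity in $L^2$, we have $P_tf=T_tf$ a.e. for each $t>0$. Since $\mu$ has full support, $f\mapsto P_tf(x)$ is linear and positive, and $|P_tf(x)|\le\|f\|_\infty$.

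Let $r^2\le t$ and $\overline{K_r(x)}\subset U$. As $T_t$ contracts $L^1$, estimate \eqref{mean} gives
\begin{equation}\label{L1}
|P_sf(y)|\le Cr^{-n}\|f\|_1\qquad\text{for }(s,y)\in Q_{r/2}(t,x),
\end{equation}
where $C$ depends on $n$ and on the constant $\Lambda$ of $\overline{K_r(x)}$. By duality, $P_tf(x)=\int\pi_{t,x}f\,d\mu$ for some $\pi_{t,x}\ge0$ with $\|\pi_{t,x}\|_1\le1$ and $\|\pi_{t,x}\|_\infty\le Cr^{-n}$. By \eqref{holder}, the map $(t,x)\mapsto\pi_{t,x}$ is locally H\"older continuous with values in $L^1$. By \eqref{holder} on smaller cylinders and \eqref{L1}, the same holds with values in $L^\infty$. By interpolation it holds in every $L^q$.

Now define
\[
p_t(x,y):=\int\pi_{t/2,x}\,\pi_{t/2,y}\,d\mu.
\]
This function is symmetric and locally H\"older continuous. The symmetry of $T_s$ and the identity $P_tT_sf=P_{t+s}f$ imply $T_s\pi_{t,x}=\pi_{t+s,x}$. Hence $p_t(x,\cdot)=P_{t/2}\pi_{t/2,x}$ is the continuous version of $\pi_{t,x}$. This proves \eqref{ultra} and, by H\"older's inequality, Theorem~\ref{thm1}(ii). The identity $p_tf=T_tf$ extends from $L^1\cap L^\infty$ to $L^2$ by approximation. Both $p_{t+s}(x,\cdot)$ and $P_s\pi_{t,x}$ are continuous versions of $\pi_{t+s,x}$. So they coincide, which is the Chapman--Kolmogorov equation.

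Finally, let $f\in C_c(U)$ be constant on a box $K$ with $\overline K\subset U$. Extend $T_tf$ on $K$ by this constant for $t<0$. The result is a bounded weak solution on $[-1,1]\times K$, hence continuous across $t=0$. Covering $F$ by finitely many smaller boxes proves the last assertion.
\end{proof}

\begin{lemma}\label{lempos}
If $U$ is connected, then $p_t(x,y)>0$ for all $t>0$ and $x,y\in U$.
\end{lemma}

\begin{proof}
Fix $x$. The function $w(t,y):=p_t(x,y)$ is continuous and non-negative, and it is locally a weak solution since $w(t)=T_{t-s}\pi_{s,x}$ for $t>s$. For $z\in U$ choose $r_z>0$ such that $(z,r)$ is admissible and $\overline{K_{3r}(z)}\subset U$ for all $r\le r_z$. Suppose that $r\le r_z$ and that $w(t,\cdot)$ is positive at some point of $K_r(z)$. Then Proposition~\ref{propgrowth} applies to a multiple of $w$ with some $\theta>0$, and so $w>0$ on $[t+r^2,t+2r^2]\times K_{2r}(z)$.

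Varying $r$ and iterating, we see that $w(t,z)>0$ implies $w(t',z)>0$ for all $t'>t$. Put $\tau(y):=\inf\{t>0:w(t,y)>0\}\in[0,\infty]$. For $y\in K_{r_z}(z)$, letting $r\downarrow|y-z|_\infty$ gives
\[
\tau(y)\le\tau(z)+|y-z|_\infty^2,\qquad\tau(z)\le\tau(y)+|y-z|_\infty^2.
\]
Thus $\{\tau<\infty\}$ is open and closed in $U$, and on this set $\tau$ has derivative zero along every segment. So $\tau$ is constant. By the last assertion of Proposition~\ref{propkernel}, $p_t(x,x)=\|\pi_{t/2,x}\|_2^2>0$ for small $t$. Hence $\tau=0$.
\end{proof}

The next proof combines a classical cutoff near the zeros of a density, see \cite{Fuk85}, with the weighted energy method for conservativeness, see \cite{Dav92}.

\begin{lemma}\label{lemcons}
Under Condition~\ref{condB}, $p_t1(x)=1$ for all $t>0$ and $x\in U$.
\end{lemma}

\begin{proof}
We first show that $\varphi|_U\in\cF$ for $\varphi\in C_c^1(E)$. Only the case $U=\{\phi>0\}$ needs an argument. Take $\chi\in C^1(\RR;[0,1])$ with $\chi=0$ on $(-\infty,1]$, $\chi=1$ on $[2,\infty)$ and $|\chi'|\le2$. The function $\varphi\chi(j\phi)$ lies in every $H(K)$ and has compact support in $U$. Multiplying its $C^1$-approximations by a fixed cutoff shows that it belongs to $\cF$. Moreover,
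\[
\int_U\varphi^2|D\chi(j\phi)|^2\,d\mu\le16c\int_{\{0<\phi<2/j\}}\varphi^2|D\phi|^2\,dm\longrightarrow0\qquad\text{as }j\to\infty.
\]
With dominated convergence it follows that $\varphi\chi(j\phi)\to\varphi$ in the form norm.

Let $f\in C_c(U)$, $u_s:=T_sf$ and $t>0$. Let $r\ge1$ be so large that $f$ vanishes for $|x|\ge r/4$, and put $\lambda:=r/(8ct)$. Choose $\psi\in C^1(E)$ with $\psi=0$ for $|x|\le r/4$, $\psi=\lambda r/2$ for $|x|\ge r$, and $|\nabla\psi|\le\lambda$. For $s>0$ we have $e^{2\psi}u_s\in\cF$ and
\[
\frac d{ds}\int e^{2\psi}u_s^2\,d\mu=-2\cE(u_s,e^{2\psi}u_s)\le-\int e^{2\psi}\Gamma(u_s)\,d\mu+4c\lambda^2\int e^{2\psi}u_s^2\,d\mu.
\]
Multiplying by $e^{-4c\lambda^2s}$ and integrating, we get
\[
\int_0^t\!\int_{\{|x|\ge r\}}\Gamma(u_s)\,d\mu\,ds\le e^{4c\lambda^2t-\lambda r}\|f\|_2^2=e^{-r^2/(16ct)}\|f\|_2^2.
\]
Take $\varphi_r\in C_c^1(E;[0,1])$ with $\varphi_r=1$ for $|x|\le r$, $\varphi_r=0$ for $|x|\ge r+1$, and $|\nabla\varphi_r|\le2$. Then
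\[
\Big|\int(u_t-f)\varphi_r\,d\mu\Big|^2=\Big|\int_0^t\cE(u_s,\varphi_r)\,ds\Big|^2\le4ct\,e^{c(r+1)^2-r^2/(16ct)}\|f\|_2^2.
\]
For $t<1/(16c^2)$ we let $r\to\infty$ and obtain $\int f\,p_t1\,d\mu=\int u_t\,d\mu=\int f\,d\mu$. Hence $p_t1=1$ a.e., and everywhere by continuity. The semigroup property extends this to all $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
In view of the preceding results, it remains to construct the process. Let $U_\Delta$ be the one-point compactification of $U$, and extend functions by $0$ at $\Delta$. Every regular, strongly local Dirichlet form has an associated Hunt process whose paths are continuous in the one-point compactification and absorbed at $\Delta$ \cite[Theorems~7.2.1 and~4.5.3]{FOT11}.

Fix $x\in U$. Start this process at time $s>0$ with the law $p_s(x,\cdot)\mu$, putting any missing mass at $\Delta$. As this law is absolutely continuous on $U$, the finite-dimensional distributions are those given by the kernel $p$. By the Chapman--Kolmogorov equations, the resulting laws on $C([s,\infty);U_\Delta)$ are consistent. Their projective limit is a probability measure $\PP_x$ on $C((0,\infty);U_\Delta)$.

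We show that $X_t\to x$ a.s. as $t\downarrow0$. Let $K=K_r(x)$ with $\overline K\subset U$, and let $f\in C_c(K;[0,1])$ equal $1$ near $x$. By Proposition~\ref{propkernel}, for small $T$ we have $p_sf\le\frac12$ on $\overline K\setminus K$ for all $s\le T$. The process $1-p_{T-t}f(X_t)$, $0<t<T$, is a non-negative right-continuous martingale with mean $1-p_Tf(x)$. By Doob's inequality, $X$ visits $\overline K\setminus K$ during $(0,T)$ with probability at most $2(1-p_Tf(x))$. Also $\PP_x(X_T\notin K)\le1-p_Tf(x)$. By continuity of the paths,
\[
\PP_x\big(X_t\in K\text{ for all }t\in(0,T]\big)\ge1-3(1-p_Tf(x))\longrightarrow1\qquad\text{as }T\downarrow0.
\]
Since $r$ can be arbitrarily small, the claim follows.

With $X_0:=x$ we obtain a continuous Markov process with transition density $p$. For $f\in C_c(U)$ the map $s\mapsto p_tf(X_s)$ is right-continuous, because $p_tf\in C_b(U)$. Approximating stopping times from above by discrete ones therefore gives the strong Markov property. Since $p_tf=T_tf$ a.e., the Dirichlet form of the process is $(\cE,\cF)$.
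\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
(i) If $f\in L^2$ and $T_1f=f$, then
\[
\iint(f(y)-f(z))^2p_1(y,z)\,\mu(dy)\mu(dz)=2\int f(f-T_1f)\,d\mu=0.
\]
So $f$ is constant by Lemma~\ref{lempos}. The spectral theorem now gives $T_tf\to\int f\,d\bar\mu$ in $L^2$ for all $f\in L^2$. For $f=p_1(x,\cdot)$ this implies convergence in total variation. It also shows that the stationary process is mixing, so Birkhoff's theorem gives $\frac1t\int_0^tF(X_s)\,ds\to\int F\,d\bar\mu$ $\PP_y$-a.s. for $\mu$-a.e. $y$. The law of $X_1$ under $\PP_x$ is absolutely continuous, and the Markov property at time $1$ completes the proof.

(ii) Let $q'\ge1$, $q'>n/2$ and $h\in L^{q'}$. By Jensen's inequality and \eqref{ultra},
\begin{equation}\label{krylov}
\mathbb E_x\int_0^t|h(X_s)|\,ds\le\|h\|_{q'}\int_0^t\big(C_x(s\wedge1)^{-n/2}\big)^{1/q'}ds<\infty.
\end{equation}
Let $f\in C_c^2(U)$ and $h\in C_c^1(U)$. By a partition of unity and approximation, \eqref{ibp} remains true with $h\varrho$ in place of $h$. This gives
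\[
\cE(f,h)=-\int Lf\,h\,d\mu,\qquad Lf:=L_0f+\langle b,Df\rangle\in L^2\cap L^q.
\]
So $f$ is in the domain of the generator, and $p_tf-f=\int_0^tp_sLf\,ds$ holds $\mu$-a.e. The law of $X_s$ is absolutely continuous for $s>0$. Hence $f(X_t)-f(x)-\int_0^tLf(X_s)\,ds$, which is integrable by \eqref{krylov}, is a $\PP_x$-martingale for $t>0$. By \eqref{krylov} and dominated convergence it is a martingale for $t\ge0$.

Apply this to functions which agree with $x_i$ and $x_ix_j$ on relatively compact open sets exhausting $U$. The exit times of these sets tend to infinity, as $\mathbb M$ is conservative. It follows that
\[
Y^i_t:=X^i_t-x_i-\int_0^t\Big(b_i(X_s)+\frac1{\beta_i}\1_{\{0\}}(X^i_s)\Big)ds
\]
are continuous local martingales with $\langle Y^i,Y^j\rangle_t=2\delta_{ij}\int_0^t\1_{(0,\infty)}(X^i_s)\,ds$. Enlarge the probability space by an independent $n$-dimensional Brownian motion $\tilde W$. By L\'evy's theorem,
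\[
W^i_t:=\frac{Y^i_t}{\sqrt2}+\int_0^t\1_{\{0\}}(X^i_s)\,d\tilde W^i_s
\]
defines a standard Brownian motion, and \eqref{sde} holds.

(iii) Property \eqref{finen} follows from \eqref{krylov} with $q'=q/2$ and $h=|b|^2\1_F$, where $F\subset U$ is compact.

For uniqueness, consider first the equation on $E$ with $b=0$. One-dimensional sticky Brownian motion is a Feller process with generator $f\mapsto f''$ on
\[
\mathcal D_i:=\{f\in C_0([0,\infty))\cap C^2([0,\infty)):f''\in C_0([0,\infty)),\ \beta_if''(0)=f'(0)\},
\]
see \cite[Theorems~6.2 and~6.4]{Kni81} or \cite[Sect.~3.1]{GV18}. The algebraic tensor product $\mathcal D$ of the $\mathcal D_i$ is dense in $C_0(E)$ and invariant under the product semigroup. Hence it is a core for the generator, which acts on it as $\sum_i\partial_i^2=L_0$. By It\^o's formula, every weak solution with $b=0$ solves the martingale problem for $(L_0,\mathcal D)$. The martingale problem for a core of a Feller generator has at most one solution for each initial law \cite[Chapter~4, Theorem~4.1]{EK86}. So the solution consists of $n$ independent sticky Brownian motions.

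Now let $X$ be any $U$-valued weak solution from $x$ satisfying \eqref{finen}, under a measure $\PP$. Define $Y$ as above, and put
\[
N^i_t:=X^i_t-x_i-\frac1{\beta_i}\int_0^t\1_{\{0\}}(X^i_s)\,ds,\qquad\tau_j:=j\wedge\inf\Big\{t:\int_0^t|b(X_s)|^2ds\ge j\Big\}.
\]
Since $b_i=0$ on $\{x_i=0\}$, the stochastic integral $\int\langle b(X),dY\rangle$ has quadratic variation $2\int|b(X)|^2ds$. By Novikov's criterion,
\[
d\mathbb Q_j:=\exp\Big(-\frac12\int_0^{\tau_j}\langle b(X_s),dY_s\rangle-\frac14\int_0^{\tau_j}|b(X_s)|^2ds\Big)d\PP
\]
is a probability measure. By Girsanov's theorem, under $\mathbb Q_j$ the process $X$ solves the martingale problem for $(L_0,\mathcal D)$ up to time $\tau_j$. Continuing it after $\tau_j$ by independent sticky Brownian motions gives a solution for all times, see \cite[Theorem~6.1.2]{SV79}. Therefore the $\mathbb Q_j$-law of $(\tau_j,X_{\cdot\wedge\tau_j})$ does not depend on the solution we started from. The inverse density
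\[
\frac{d\PP}{d\mathbb Q_j}=\exp\Big(\frac12\int_0^{\tau_j}\langle b(X_s),dN_s\rangle-\frac14\int_0^{\tau_j}|b(X_s)|^2ds\Big)
\]
is a functional of the stopped path, determined a.s. by that law. So the $\PP$-law of $X_{\cdot\wedge\tau_j}$ is unique as well. By \eqref{finen} we have $\tau_j\to\infty$ $\PP$-a.s., and the assertion follows.
\end{proof}

\section{Application to wetting models with rough potentials}\label{secappl}

Let $V:\RR\to(-\infty,\infty]$ be even and Borel measurable, with $V(s)\ge-c(1+s^2)$ for some $c>0$. Let $\varrho$ be given by \eqref{wetting} and let $a=\mathrm{Id}$. The dimension $d$ is arbitrary, and the pinning strengths $\beta_i$ may depend on the site. Where $V$ is locally Lipschitz, $V'$ denotes a locally bounded Borel version of its derivative. Equation \eqref{sde} then reads
\begin{equation}\label{wetsde}
dX^i_t=\1_{(0,\infty)}(X^i_t)\Big(\sqrt2\,dW^i_t-\sum_{j\sim i}V'(X^i_t-X^j_t)\,dt\Big)+\frac1{\beta_i}\1_{\{0\}}(X^i_t)\,dt,\qquad i\in G.
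\end{equation}

\begin{corollary}
\begin{enumerate}
\item If $V$ is locally bounded, then $\mathbb M$ is a conservative strong Feller diffusion on $E$ with a strictly positive, locally H\"older continuous transition density.
\item If $V$ is locally Lipschitz, then for every $x\in E$ equation \eqref{wetsde} has a weak solution starting in $x$. It is unique in law, and its law is $\PP_x$.
\item If $\{V<\infty\}=(-R,R)$ for some $R\in(0,\infty)$ and $e^{-V/2}$ is Lipschitz on $\RR$, then the conclusions of (i) and (ii) hold on the state space $U=\{\varrho>0\}$.
\item In each of these cases, the conclusions of Theorem~\ref{thm2}(i) hold if $V$ is bounded below and $e^{-V}$ is integrable.
\end{enumerate}
\end{corollary}

\begin{proof}
The lower bound on $V$ gives $\varrho(x)\le e^{c'(1+|x|^2)}$ for some $c'$, hence the growth bound in Condition~\ref{condB}. In case (i), Condition~\ref{condA} holds with $U=E$, and Theorem~\ref{thm1} applies.

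In case (ii), $\varrho$ is locally Lipschitz. On a face $E_+(B)$ with $i\in B$, each function $x_i-x_j$ with $j\sim i$ is linear and non-constant. So the chain rule holds $\lambda_B$-a.e., and $b_i=-\1_{\{x_i>0\}}\sum_{j\sim i}V'(x_i-x_j)$ defines a version of $D\varrho/\varrho$. It is locally bounded, so every solution satisfies \eqref{finen}. Now apply Theorem~\ref{thm2}(ii) and (iii).

In case (iii), $\phi=\sqrt\varrho$ is Lipschitz, and $U$ is open, convex and contains $0$. Thus both conditions hold. As $V$ is locally Lipschitz on $(-R,R)$, the previous arguments apply on $U$.

For (iv) it suffices to show $\mu(U)<\infty$. Choose a forest of bonds which joins each site of $G$ to $\mathbb Z^d\setminus G$ by exactly one path. Bound the factors of all other bonds in \eqref{wetting} by $\sup e^{-V}$. Then integrate out the sites successively, starting from the leaves, and use
\[
\sup_{y\in\RR}\int_{[0,\infty)}e^{-V(s-y)}\,(ds+\beta_i\delta_0(ds))\le\int_\RR e^{-V}\,ds+\beta_i\sup e^{-V}<\infty.\qedhere
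\]
\end{proof}

\begin{example}
Part (i) covers potentials with jumps, such as $V(s)=\lfloor|s|\rfloor$. It remains true if $\varrho$ is multiplied by any strictly positive function of the contact set $\{i:x_i=0\}$, which models an interaction between pinned sites. Part (ii) covers the solid-on-solid potential $|s|$ and the double well $(s^2-1)^2$. Part (iii) covers $V(s)=-k\ln(1-s^2/R^2)$ on $(-R,R)$ with $k\ge2$. Part (iv) applies to all four potentials.
\end{example}

\begin{thebibliography}{ANPS21}
\small
\bibitem[AKR03]{AKR03} S.~Albeverio, Yu.~Kondratiev, M.~R\"ockner. Strong Feller properties for distorted Brownian motion and applications to finite particle systems with singular interactions. \emph{Contemp. Math.} 317, 2003.
\bibitem[AN00]{AN00} D.~E.~Apushkinskaya, A.~I.~Nazarov. A survey of results on nonlinear Venttsel problems. \emph{Appl. Math.} 45, 2000.
\bibitem[ANPS21]{ANPS21} D.~E.~Apushkinskaya, A.~I.~Nazarov, D.~K.~Palagachev, L.~G.~Softova. Venttsel boundary value problems with discontinuous data. \emph{SIAM J. Math. Anal.} 53, 2021.
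\bibitem[CLN20]{CLN20} S.~Creo, M.~R.~Lancia, A.~I.~Nazarov. Regularity results for nonlocal evolution Venttsel' problems. \emph{Fract. Calc. Appl. Anal.} 23, 2020.
\bibitem[Dav92]{Dav92} E.~B.~Davies. Heat kernel bounds, conservation of probability and the Feller property. \emph{J. Anal. Math.} 58, 1992.
\bibitem[DG57]{DG57} E.~De Giorgi. Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari. \emph{Mem. Accad. Sci. Torino} (3) 3, 1957.
\bibitem[EK86]{EK86} S.~N.~Ethier, T.~G.~Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.
\bibitem[EP14]{EP14} H.-J.~Engelbert, G.~Peskir. Stochastic differential equations for sticky Brownian motion. \emph{Stochastics} 86, 2014.
\bibitem[FGV16]{FGV16} T.~Fattler, M.~Grothaus, R.~Vo{\ss}hall. Construction and analysis of a sticky reflected distorted Brownian motion. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52, 2016.
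\bibitem[FOT11]{FOT11} M.~Fukushima, Y.~Oshima, M.~Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed. De Gruyter, 2011.
\bibitem[Fuk85]{Fuk85} M.~Fukushima. Energy forms and diffusion processes. In \emph{Mathematics + Physics}, Vol.~1. World Scientific, 1985.
\bibitem[Fun05]{Fun05} T.~Funaki. Stochastic interface models. In \emph{Lecture Notes in Math.} 1869. Springer, 2005.
\bibitem[GV17]{GV17} M.~Grothaus, R.~Vo{\ss}hall. Stochastic differential equations with sticky reflection and boundary diffusion. \emph{Electron. J. Probab.} 22, 2017.
\bibitem[GV18]{GV18} M.~Grothaus, R.~Vo{\ss}hall. Strong Feller property of sticky reflected distorted Brownian motion. \emph{J. Theoret. Probab.} 31, 2018. Numbering as in arXiv:1410.6040.
\bibitem[Kni81]{Kni81} F.~B.~Knight. \emph{Essentials of Brownian Motion and Diffusion}. Amer. Math. Soc., 1981.
\bibitem[Mos64]{Mos64} J.~Moser. A Harnack inequality for parabolic differential equations. \emph{Comm. Pure Appl. Math.} 17, 1964.
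\bibitem[Nas58]{Nas58} J.~Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.} 80, 1958.
\bibitem[Nit11]{Nit11} R.~Nittka. Regularity of solutions of linear second order elliptic and parabolic boundary value problems on Lipschitz domains. \emph{J. Differential Equations} 251, 2011.
\bibitem[Stu96]{Stu96} K.-T.~Sturm. Analysis on local Dirichlet spaces III. The parabolic Harnack inequality. \emph{J. Math. Pures Appl.} 75, 1996.
\bibitem[SV79]{SV79} D.~W.~Stroock, S.~R.~S.~Varadhan. \emph{Multidimensional Diffusion Processes}. Springer, 1979.
\bibitem[Vo{\ss}15]{Vos15} R.~Vo{\ss}hall. Interacting particle systems with sticky boundary. arXiv:1508.02519, 2015.
\bibitem[Zho08]{Zho08} X.~Zhong. Discontinuous solutions of linear, degenerate elliptic equations. \emph{J. Math. Pures Appl.} 90, 2008.
\end{thebibliography}

\end{document}
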